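\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cc}{{\mathsf C}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\shift}{{\mathsf\Sigma}}
\newcommand{\dcat}[1]{{\mathsf D}(#1)}
\newcommand{\lotimes}{\otimes^{\mathbf L}_R}
\newcommand{\hh}[1]{\operatorname{H}(#1)}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\lol}{\ell\ell_R\,}
\newcommand{\level}[2]{\operatorname{level}_R^{#1}(#2)}
\newcommand{\cnr}{\operatorname{cf-rank}}
\newcommand{\edim}{\operatorname{edim}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
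\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{Tate complexes and the homology of perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Avramov, Buchweitz, Iyengar, and
Miller that the conormal free rank of a local ring is strictly smaller than
the total Loewy length of the homology of any non-exact finite free complex,
and even than the level of the complex with respect to the residue field.
The argument is self-contained and never leaves the derived category of the
ring. It consists of a computation with one explicit complex, followed by two
applications of the ghost lemma.
\end{abstract}

\maketitle

\tableofcontents

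\section*{Introduction}

This paper concerns a lower bound, discovered by Avramov, Buchweitz, Iyengar,
and Miller \cite{ABIM}, on the size of the homology of bounded complexes of
finitely generated free modules, or \emph{finite free complexes}. We prove it
in its original generality by elementary means.

Throughout, $(R,\fm,k)$ is a commutative noetherian local ring and $\wh R$ is
its completion. The \emph{Loewy length} of an $R$-module $M$ is
\[
\lol M=\inf\{i\ge0\mid \fm^iM=0\}\,.
\]
The \emph{conormal free rank}, $\cnr R$, is the supremum of the ranks of the
free direct summands of the $\wh R$-modules $I/I^2$, taken over all
presentations $\wh R\cong Q/I$ with $(Q,\fq)$ a regular local ring and
$I\subseteq\fq^2$. The number $\level kF$ counts the steps needed to assemble
a complex $F$ from copies of $k$; its definition is recalled in \ref{levels}.
The result in question is \cite[Theorem 10.1]{ABIM}:

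\begin{itheorem}
\label{intro:main}
If $F$ is a finite free complex of $R$-modules and $\hh F\ne0$, then
\[
\sum_{j\in\mathbb Z}\lol\HH jF\ \ge\ \level kF\ \ge\ \cnr R+1\,.
\]
\end{itheorem}

The first inequality is a matter of filtering the homology. It is proved in
Section~\ref{sec:levels}, along with the ghost lemma.

For the second one, suppose that $f_1,\dots,f_c\in I$ give a basis of a free
summand of $I/I^2$. In Section~\ref{sec:tate} we write down a complex $L$,
built from these $c$ relations alone, with commuting surjective endomorphisms
$t_1,\dots,t_c$ of degree $-2$. Passing successively to the kernels of
$t_1^n,\dots,t_c^n$ gives subcomplexes $L=L^0\supseteq\dots\supseteq L^c$.
Because the $f_i$ lie in $\fq^2$, the differentials of these complexes vanish
modulo $\fm$. Because the $f_i$ span a free summand, the $t_i$ are zero in
homology.

In Section~\ref{sec:main} the two facts are played against each other. Each
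$t_i^n$ is surjective on $\hh{L^{i-1}\otimes_Rk}$, whereas for large $n$ it is
zero on $\hh{L^{i-1}\otimes_RF}$. The $c$ connecting maps
\[
\hh{L^0\otimes_RM}\lra\hh{L^1\otimes_RM}\lra\cdots\lra\hh{L^c\otimes_RM}
\]
are therefore zero for $M=k$ and injective for $M=F$. By the ghost lemma, $F$
cannot be assembled from $k$ in $c$ steps.

Theorem~\ref{intro:main} descends from results of Carlsson \cite{Ca} and of
Allday, Baumgartner, and Puppe (see \cite{AP}) on free actions of elementary
abelian groups. Its proof in \cite{ABIM} splits an exterior algebra off a DG
algebra model of the Koszul complex, moves to a polynomial ring by a
Bernstein--Gelfand--Gelfand (BGG) correspondence, and there applies an
intersection theorem for differential modules. Briggs, Grifo, and Pollitz
\cite[Theorem C]{BGP} obtain a sharper bound, in terms of cohomological support
varieties, which is not reproved here. They too use the BGG correspondence, and
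they reach the conormal free rank through the homotopy Lie algebra of $R$.

The closest earlier work is that of Kekkou, Letz, and Stephan \cite{KLS}. For a
regular sequence of $c$ central operators on an object $C$ of a triangulated
category, they show that the non-zero objects in the thick subcategory generated
by the associated Koszul object have $C$-level at least $c+1$. Letting Hochschild
cohomology act on derived categories of Koszul complexes and of complete
intersections, they recover results of \cite{ABIM,BGP} without the BGG
correspondence. The idea of applying the ghost lemma to the connecting maps of a
sequence of operators is not ours: it is found there, and in related forms in
\cite{BIKO,Le}. To deduce Theorem~\ref{intro:main} from that criterion one must
still construct a central action, verify regularity, and use the conormal module
to place the complex in the appropriate thick subcategory.

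Our contribution is the observation that none of this is needed if the operators
are made to act on the single complex $L$. That complex is due to Tate \cite{Ta},
and the $t_i$ are Eisenbud's operators \cite{Ei} on it. In general $L$ is not a
resolution, but this does no harm. Regularity is replaced by the surjectivity of
division by a variable, and the hypothesis on the conormal module is used just
once, in the one-line computation \eqref{eq:boundary}. Beyond Nakayama's Lemma,
the only prerequisites are the basic properties of the derived category of a ring
and of its tensor product.

\section{Levels and ghost morphisms}
\label{sec:levels}

Here we recall the definition of levels and two standard lemmas about them,
with proofs. Complexes are graded homologically, $\dcat R$ is the derived
category of $R$-modules, and $\shift$ is its suspension. A morphism $X\to Y$
\emph{of degree $r$} is a morphism $\shift^rX\to Y$.

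\begin{chunk}\textit{Levels.}
\label{levels}
Let $\cc$ be a class of $R$-modules. As in \cite[\S2]{ABIM}, an object of
$\dcat R$ has \emph{$\cc$-level} $0$ if it is zero, and has $\cc$-level at most
$1$ if it is a retract of a finite direct sum of suspensions of modules in $\cc$.
Inductively, it has $\cc$-level at most $n$ if it is a retract of an object $M$
that fits into an exact triangle
\begin{equation}
\label{eq:triangle}
M'\lra M\lra M''\lra\shift M'
\end{equation}
where $M'$ has $\cc$-level at most $n-1$ and $M''$ has $\cc$-level at most $1$.
We write $\level{\cc}{-}$ for the infimum of these integers $n$. The proof of
Theorem~\ref{intro:main} involves only the classes $\{R\}$ and $\{k\}$.
\end{chunk}

The upper bounds below are also recorded in \cite[\S2 and \S6]{ABIM}.

\begin{lemma}
\label{upper}
Let $F$ be a finite free complex and $M$ a complex with $\hh M$ finitely
generated.
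\begin{enumerate}[\quad\rm(1)]
\item If $F$ has $n$ non-zero components, then $\level RF\le n$.
\item One has $\level kM\le\sum_j\lol\HH jM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F_s$ is the top non-zero component, then $F_{<s}$ is a subcomplex with
quotient $\shift^sF_s$. Now use induction on $n$.

(2) We may assume that the sum is finite, and argue by induction on it; when it
is $0$, one has $M\simeq0$. Otherwise, let $s$ be the least integer for which
$H=\HH sM$ is not zero. After truncating $M$ we have $M_j=0$ for $j<s$, so there
is a surjection of complexes $M\to\shift^s(H/\fm H)$, whose target has $k$-level
at most $1$. Its kernel $M'$ satisfies $\HH s{M'}=\fm H$ and $\HH j{M'}=\HH jM$
for $j\ne s$. The sum attached to $M'$ is thus smaller by one, and the induction
hypothesis applies.
\end{proof}

Lower bounds come from the ghost lemma, which goes back to Kelly \cite{Ke};
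see also \cite{Ch}. We need its version for tensor products.

\begin{lemma}
\label{ghost}
Let $X^0\xra{\varphi_1}X^1\to\cdots\xra{\varphi_n}X^n$ be morphisms in
$\dcat R$, of any degrees, such that $\hh{\varphi_i\lotimes C}=0$ for each $i$
and each $C\in\cc$.

If $\level{\cc}M\le n$, then $\hh{(\varphi_n\cdots\varphi_1)\lotimes M}=0$.
\end{lemma}

\begin{proof}
For a fixed morphism $\varphi$, the class of objects $N$ with
$\hh{\varphi\lotimes N}=0$ is closed under suspensions, finite direct sums, and
retracts. This settles the case $n\le1$, and for $n\ge2$ it allows us to assume
that $M$ fits into a triangle \eqref{eq:triangle}.

Take $u\in\hh{X^0\lotimes M}$. As $\hh{\varphi_1\lotimes M''}=0$, the image of
$\varphi_1(u)$ in $\hh{X^1\lotimes M''}$ is zero. Hence $\varphi_1(u)$ comes
from $\hh{X^1\lotimes M'}$, and by induction $\varphi_n\cdots\varphi_2$ is zero
on that module.
\end{proof}

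\section{Tate complexes and conormal modules}
\label{sec:tate}

In this section a free summand of a conormal module is converted into a chain
of complexes. The following data remain fixed for the rest of the paper.

\begin{chunk}
\label{data}
Let $\wh R\cong Q/I$, where $(Q,\fq,k)$ is a noetherian local ring, not
necessarily regular. Let $f_1,\dots,f_c$ be elements of $I\cap\fq^2$ whose
classes form a basis of a free direct summand of the $\wh R$-module $I/I^2$.

Projecting onto this summand and taking coordinates gives $Q$-linear maps
\[
\theta_1,\dots,\theta_c\colon I\lra\wh R
\quad\text{with}\quad
\theta_j(f_j)=1\quad\text{and}\quad\theta_j(f_l)=0\text{ for }l\ne j\,.
\]
\end{chunk}

\begin{proposition}
\label{tate}
For each integer $n\ge1$ there are complexes $L^0\supseteq\dots\supseteq L^c$
of free $\wh R$-modules, zero in negative degrees, and chain maps
$t_1,\dots,t_c$ of degree $-2$ on $L^0$ that preserve each $L^i$, with the
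following properties.
\begin{enumerate}[\quad\rm(1)]
\item One has $\HH0{L^0}\cong k$, and each $L^i\otimes_Rk$ has zero differential.
\item For $i=1,\dots,c$ there is an exact sequence of complexes
\[
0\lra L^i\lra L^{i-1}\xra{\ t_i^n\ }\shift^{2n}L^{i-1}\lra0\,.
\]
\item Each $t_j$ induces the zero map on each $\hh{L^i}$.
\end{enumerate}
\end{proposition}

The complexes are obtained by reducing modulo $I$ the following construction.

\begin{chunk}\textit{The lifted Tate complex.}
\label{construction}
Let $x_1,\dots,x_e$ generate $\fq$. As $f_j$ is in $\fq^2$, one can write
$f_j=\sum_ha_{jh}x_h$ with $a_{jh}\in\fq$. Form the graded free $Q$-module
\[
P={\textstyle\bigwedge_Q}(v_1,\dots,v_e)\otimes_QQ[y_1,\dots,y_c]
\quad\text{with}\quad|v_h|=1\quad\text{and}\quad|y_j|=2\,.
\]

On the first factor, let $\lambda_h$ be left multiplication by $v_h$, and let
$\iota_h$ be contraction with the $h$th vector of the dual basis. The $\lambda_h$
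anticommute and square to zero, as do the $\iota_h$, while
$\iota_h\lambda_l+\lambda_l\iota_h$ is the identity for $h=l$ and is zero
otherwise. On the second factor, let $t_j$ be the $Q$-linear map that divides a
monomial by $y_j$ when this is possible, and sends it to $0$ when it is not. As
operators on $P$, the $t_j$ commute with one another and with all $\lambda_h$
and $\iota_h$. Set
\[
d=\sum_hx_h\iota_h+\sum_{j,h}a_{jh}t_j\lambda_h\,.
\]
This map has degree $-1$ and commutes with each $t_j$. Each of the two sums
squares to zero, and computing their anticommutator gives
\begin{equation}
\label{eq:square}
d^2=\sum_{j,h}a_{jh}x_ht_j=\sum_jf_jt_j\,.
\end{equation}
\end{chunk}

\begin{proof}[Proof of Proposition \emph{\ref{tate}}]
For $i=0,\dots,c$ let $P^i\subseteq P$ be the span of those monomials in which
each of $y_1,\dots,y_i$ has exponent less than $n$. It is a free $Q$-module,
stable under all $\iota_h$, $\lambda_h$, and $t_j$. By \eqref{eq:square}, the
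map $d$ induces a differential $\partial$ on
\[
L^i=P^i/IP^i\,,
\]
and the $t_j$ induce chain maps. We write $\ov p$ for the class in $L^i$ of
$p\in P^i$.

(1) One has $P_0=Q$ and $d(v_h)=x_h$, whence $\HH0{L^0}\cong k$. The
coefficients $x_h$ and $a_{jh}$ lie in $\fq$, so $d$ induces zero on
$P^i/\fq P^i=L^i\otimes_Rk$.

(2) In the monomial basis of $L^{i-1}$ the exponent of $y_i$ is unrestricted.
The map $t_i^n$ kills the monomials in which it is less than $n$, and these form
the basis of $L^i$. It maps the remaining monomials bijectively onto the basis
of $L^{i-1}$.

(3) As $P^i$ is free, one has $IP^i\cong I\otimes_QP^i$. Thus $\theta_j$ defines
a $Q$-linear map
\[
\Theta\colon IP^i\lra L^i
\quad\text{with}\quad
\Theta(ap)=\theta_j(a)\,\ov p\quad\text{for $a\in I$ and $p\in P^i$}\,.
\]
This formula shows that $\partial\Theta=\Theta d$ on $IP^i$. If $\ov p$ is a
cycle, then $dp$ lies in $IP^i$, and \eqref{eq:square} exhibits $t_j\ov p$ as a
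boundary:
\begin{equation}
\label{eq:boundary}
\partial\big(\Theta(dp)\big)=\Theta(d^2p)=\sum_l\theta_j(f_l)\,t_l\ov p
=t_j\ov p\,.\qedhere
\end{equation}
\end{proof}

\begin{remark}
If the monomials in the $y_j$ are read as divided powers, then $L^0$ is the
complex that Tate's process \cite{Ta} produces from the Koszul complex on
$x_1,\dots,x_e$ over $\wh R$ by killing the cycles $z_j=\sum_ha_{jh}v_h$.
Formula \eqref{eq:square} is the equation by which Eisenbud defines his
operators, and \eqref{eq:boundary} adapts his proof of their naturality up to
homotopy; see \cite[\S1]{Ei}. That a free summand of a conormal module suffices
to produce central cohomology classes of degree two is a theme of Iyengar's
paper \cite{Iy}. No result from these sources is used in the proofs.
\end{remark}

\section{Loewy length of homology of finite free complexes}
\label{sec:main}

When $Q$ is regular and $I\subseteq\fq^2$, every free summand of $I/I^2$
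provides data as in \ref{data}. The next result therefore contains
Theorem~\ref{intro:main}.

\begin{theorem}
\label{main}
With $c$ as in \emph{\ref{data}}, each finite free complex $F$ of $R$-modules
with $\hh F\ne0$ satisfies
\[
\sum_{j\in\mathbb Z}\lol\HH jF\ \ge\ \level kF\ \ge\ c+1\,.
\]
\end{theorem}

Since $Q$ need not be regular, the application to flat homomorphisms in
\cite[Corollary 10.2]{ABIM} can be read off directly.

\begin{corollary}
If $(A,\fp)\to(Q,\fq)$ is a flat homomorphism of noetherian local rings with
$Q/\fp Q\cong\wh R$, then the inequalities in the theorem hold with
\[
c=\edim A-\edim Q+\edim R\,,
\]
where $\edim$ denotes embedding dimension.
\end{corollary}

\begin{proof}
Set $I=\fp Q$. By flatness, $I/I^2$ is free over $\wh R$ of rank $\edim A$. The
map $I/\fq I\to\fq/\fq^2$ has cokernel $\fm/\fm^2$, so its kernel has rank $c$.
A basis of the kernel lifts to elements of $I\cap\fq^2$ whose classes are part
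of a basis of $I/I^2$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{main}}]
The first inequality is Lemma~\ref{upper}(2).

Let $n$ be the number of non-zero components of $F$, and take the complexes
$L^i$ that Proposition~\ref{tate} provides for this $n$. They are bounded below
complexes of flat $R$-modules, so $L^i\otimes_R-$ computes $L^i\lotimes-$. The
sequence in \ref{tate}(2) defines an exact triangle in $\dcat R$. Let
$\gamma_i\colon L^{i-1}\to L^i$ be its connecting morphism, which has degree
$2n-1$. For each complex $M$ there is then an exact sequence
\[
\hh{L^{i-1}\lotimes M}\xra{\ \hh{t_i^n\lotimes M}\ }
\hh{L^{i-1}\lotimes M}\xra{\ \hh{\gamma_i\lotimes M}\ }
\hh{L^i\lotimes M}\,.
\]

Take $M=k$. The complex $L^{i-1}\otimes_Rk$ has zero differential by
\ref{tate}(1), and $t_i^n$ is surjective on it by \ref{tate}(2). The map on the
left is thus surjective, so
\begin{equation}
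\label{eq:zero}
\hh{\gamma_i\lotimes k}=0\quad\text{for }i=1,\dots,c\,.
\end{equation}

Take $M=F$. One has $\hh{t_i\lotimes R}=0$ by \ref{tate}(3), and
$\level RF\le n$ by Lemma~\ref{upper}(1). Lemma~\ref{ghost}, applied with
$\cc=\{R\}$ to $n$ copies of $t_i$, shows that the map on the left is zero, so
\begin{equation}
\label{eq:injective}
\hh{\gamma_i\lotimes F}\text{ is injective for }i=1,\dots,c\,.
\end{equation}

Let $s$ be the least integer with $\HH sF\ne0$. Right exactness of tensor
products, \ref{tate}(1), and Nakayama's Lemma give
\[
\HH s{L^0\lotimes F}\cong\HH0{L^0}\otimes_R\HH sF\cong k\otimes_R\HH sF\ne0\,.
\]
From \eqref{eq:injective} we conclude that
$\hh{(\gamma_c\cdots\gamma_1)\lotimes F}$ is not zero. In view of
\eqref{eq:zero}, Lemma~\ref{ghost} with $\cc=\{k\}$ now rules out
$\level kF\le c$.
\end{proof}

The morphisms in the proof are easy to follow in the simplest case.

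\begin{example}
For $F=R$ one has $n=1$, and $L^c$ is the Koszul complex on $x_1,\dots,x_e$ over
$\wh R$. Up to sign, $\gamma_c\cdots\gamma_1$ takes the class of $1$ to that of
the product $z_1\cdots z_c$, where $z_j=\sum_ha_{jh}v_h$. For
$R=k[\![x_1,\dots,x_c]\!]/(x_1^2,\dots,x_c^2)$, with $f_j=x_j^2$, this product is
$x_1\cdots x_c\,v_1\cdots v_c$. Here $\lol R=c+1$, so both inequalities in the
theorem are equalities.
\end{example}

Finally, the bound on Loewy lengths does not depend on finite generation.

\begin{remark}
The inequality $\sum_j\lol\HH jF\ge c+1$ holds for every bounded complex $F$ of
flat $R$-modules with $\hh F\ne0$.

Indeed, replace $\{R\}$ by the class of flat modules and $\{k\}$ by the class of
all $k$-vector spaces. The proof of Lemma~\ref{upper} then needs no finite
generation. The hypothesis of Lemma~\ref{ghost} passes from $R$ to flat modules,
and from $k$ to vector spaces. If the sum is finite, then a power of $\fm$
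annihilates $\HH sF$, so $k\otimes_R\HH sF$ is again non-zero. The rest of the
proof of Theorem~\ref{main} is unchanged.
\end{remark}

\end{document}
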